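\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Existence and conditionality of almost-greedy bases]{Existence and conditionality of almost-greedy bases in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Banach space of finite cotype with an unconditional basis has an almost-greedy basis, with Lebesgue constants of arbitrarily slow growth. Among the spaces with an almost-greedy basis, $c_0$ is the only one without a conditional almost-greedy basis. Every superreflexive space with a quasi-greedy basis has, for each $\alpha<1$, a quasi-greedy basis with conditionality constants $k_N\gtrsim(\log N)^\alpha$. This answers a question of Albiac, Ansorena, Dilworth and Kutzarova. The proofs rest on a construction which needs no complemented symmetric subspace.
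\end{abstract}

\maketitle

\section{Introduction}

The simplest way to approximate a vector with $N$ terms of a basis is to keep its $N$ largest coefficients. Since the work of Konyagin and Temlyakov \cite{KT}, two problems have guided the study of this algorithm in Banach spaces: which spaces have a basis for which it performs well, and how far from unconditional such a basis can be. This paper deals with both.

We first fix the terminology. Banach spaces are real and infinite dimensional, and bases are semi-normalized Schauder bases. Given a basis $\{e_i\}$ of $X$, with functionals $\{e_i^*\}$, let $S_Ax=\sum_{i\in A}e_i^*(x)e_i$. Write $G_Nx=S_Ax$ when $A$ indexes $N$ coefficients of $x$ of largest modulus. The basis is \emph{quasi-greedy} if $\|G_Nx\|\lesssim\|x\|$, or equivalently if $G_Nx\to x$ for all $x$ \cite{Wo}. It is \emph{almost-greedy} if moreover $\|\sum_{i\in A}e_i\|$ is comparable to a function of $|A|$, called the fundamental function \cite{DKKT}. The conditionality constants are
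\[
k_N=\sup_{|A|\le N}\|S_A\|.
\]
The Lebesgue constant $C_N$ is the supremum over $x$ of the ratio of $\|x-G_Nx\|$ to the error of best $N$-term approximation of $x$. For almost-greedy bases, $C_N\approx k_N$ \cite{GHO}.

Every quasi-greedy basis has $k_N\lesssim\log N$ \cite[Lemma 8.2]{DKK}. Garrig\'os and Wojtaszczyk \cite{GW} showed that in Hilbert spaces, and in $L^p$ for $1<p<\infty$, one has $k_N\lesssim(\log N)^\alpha$ for some $\alpha<1$, and that no single $\alpha<1$ serves for all bases. Their upper bound holds in all superreflexive spaces \cite{AAGHR}.

On the side of existence, the main general result is due to Dilworth, Kalton and Kutzarova \cite{DKK}. A space with a basis has an almost-greedy basis if it has a complemented subspace of finite cotype with a \emph{symmetric} basis. The constructions in \cite{Wo,GW,AAW} likewise use a summand $\ell^2$, and the one in \cite{AADK} a subsymmetric summand. Tsirelson's space and its convexifications, which have no such summand, were treated separately in \cite{AA2}. Our first result dispenses with symmetry altogether.

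\begin{theorem}\label{Th1}
Let $X$ be a Banach space of finite cotype with an unconditional basis.
\begin{enumerate}
\item[(i)] $X$ has an almost-greedy basis. Given any sequence $1\le\omega_N\nearrow\infty$, this basis can be chosen with $C_N\approx k_N\lesssim\omega_N$.
\item[(ii)] $X$ has an almost-greedy basis with $k_N\approx\log N$ if and only if it is not superreflexive.
\end{enumerate}
\end{theorem}

One cannot take $\omega_N$ bounded, since $\ell^p\oplus\ell^q$ has no basis with $C_N=O(1)$ when $1<p<q<\infty$ \cite{EW,KT}. In fact (i) only needs an asymptotic condition on one subsequence of an arbitrary basis; see Theorem \ref{Thex}.

Pe\l czy\'nski and Singer \cite{PS} proved that every space with a basis has a conditional basis. The analogous statement for the greedy algorithm fails in $c_0$ \cite{DKK}. For almost-greedy bases, our second result shows that there is no other exception.

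\begin{theorem}\label{Th2}
For a Banach space $Z$ with an almost-greedy basis, the following are equivalent:
\begin{enumerate}
\item[(a)] $Z$ is not isomorphic to $c_0$;
\item[(b)] $Z$ has a conditional almost-greedy basis;
\item[(c)] $Y\oplus Z$ has an almost-greedy basis for every Banach space $Y$ with a basis.
\end{enumerate}
The bases in {\rm(b)} and {\rm(c)} can be chosen with the fundamental function of the given basis.
\end{theorem}

The third result assumes only quasi-greediness.

\begin{theorem}\label{Th3}
Let $X$ be a Banach space with a quasi-greedy basis.
\begin{enumerate}
\item[(i)] If $X$ has non-trivial type, then for every $\alpha<1$ it has a quasi-greedy basis with
\[
k_N\ge c_\alpha(\log N)^\alpha,\quad N\ge2.
\]
This basis is almost-greedy if the given one is.
\item[(ii)] If $X$ does not contain $c_0$, then it has a conditional quasi-greedy basis.
\end{enumerate}
\end{theorem}

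Thus the bound of \cite{GW,AAGHR} is optimal in \emph{every} superreflexive space which has a quasi-greedy basis. This answers Question B of \cite{AADK}.\footnote{In the arXiv version the statement of that question reads ``non-superreflexive''. The discussion following it, and the earlier formulation in \cite{AA1}, concern superreflexive spaces.} Question A there asks whether $k_N\approx\log N$ is attained in a given non-superreflexive space with a quasi-greedy basis. Theorem \ref{Th1} answers it for spaces of finite cotype with an unconditional basis. We do not settle it for all spaces of finite cotype, and we do not know whether $X\not\simeq c_0$ suffices in Theorem \ref{Th3}(ii).

The three theorems are proved in \S\ref{S2}, \S\ref{S3} and \S\ref{S4}, from a common construction stated as Theorem \ref{Thgen}. Its starting point is the idea of spreading one vector thinly over a long block of basis elements. This idea goes back to Olevskii and was developed in \cite{Wo,DKK,GW,AADK}. Each inserted vector displaces an average of the block. In \cite{DKK,AADK} the displaced averages are discarded, and the space is recovered from the isomorphic properties of the symmetric summand. Here they are inserted again in later blocks. At each stage only a finite dimensional subspace is waiting for its place, and it is enough that these subspaces be uniformly complemented.

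\section{Proof of Theorem \ref{Th1}}\label{S2}

By a \emph{system} we mean a biorthogonal family $\{e_i,e_i^*\}_{i\in I}\subset X\times X^*$, with $I\subset\N$ and $\sup_i(\|e_i\|+\|e_i^*\|)<\infty$. It need not span $X$. For finite $A\subset I$ let
\[
\rho(A)=\sup_{|b_i|\le1}\Big\|\sum_{i\in A}b_ie_i\Big\|,\qquad
\rho^*(A)=\sup_{|b_i|\le1}\Big\|\sum_{i\in A}b_ie_i^*\Big\|.
\]
Both are monotone and subadditive. For $t>0$ put
\[
\La_t(x)=\{i\in I: |e_i^*(x)|>t\},\qquad T_tx=S_{\La_t(x)}x.
\]
We write $f\otimes v$ for the operator $x\mapsto f(x)v$, and $[\,\cdot\,]$ for closed linear spans. Implicit constants never depend on vectors, thresholds, finite sets or running indices.

A basis is quasi-greedy if and only if $\|T_tx\|\lesssim\|x\|$, as one sees by breaking ties with a small perturbation. Quasi-greedy bases satisfy
\begin{equation}\label{T}
\La_t(x)\ \text{is finite}\quad\text{and}\quad t\,\rho(\La_t(x))\lesssim\|x\|,\qquad x\in X,\ t>0;
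\end{equation}
see \cite{Wo} and \cite[Lemmas 2.1 and 2.2]{DKKT}. In particular they have $\rho(A)\approx\|\sum_{i\in A}e_i\|$.

\subsection{An exchange construction of quasi-greedy bases}

Fix a system satisfying \eqref{T}, and finite subsets $A_1<A_2<\ldots$ of $I$. Write $B_n=A_1\cup\ldots\cup A_n$, $B_0=\emptyset$ and $B_\infty=\bigcup_nA_n$. Let $H_n$ be finite dimensional normed spaces, and let
\[
U_n,U_n':H_n\to X,\qquad V_n,V_n':X\to H_n
\]
be uniformly bounded operators. Set
\[
Q_n=U_nV_n,\quad Q_n'=U_n'V_n',\quad K_n=S_{A_n}-Q_n,\quad D_n=\sum_{k\le n}(Q_k'-Q_k).
\]
We are going to exchange the range of $U_n$ for the range of $U_n'$. The algebraic requirements are:
\begin{enumerate}
\item[(A1)] $U_n=S_{A_n}U_n$, $V_n=V_nS_{A_n}$ and $V_nU_n=\Id$.
\item[(A2)] $V_m'U_n'=\delta_{mn}\Id$, $K_mU_n'=0$ and $V_n'K_m=0$ for all $m,n$. Also $e_i^*U_n'=0$ and $V_n'e_i=0$ for $i\in I\setminus B_\infty$.
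\end{enumerate}
We also require that $U_n$ and $V_n$ be flat, in the sense that for some positive numbers $(\la_n)_{n\ge0}$ with $\la_n\ge2\la_{n-1}$ we have:
\begin{enumerate}
\item[(F1)] $\rho(A_n)\lesssim\la_n$ and $\sup_i\|e_i^*U_n\|\lesssim1/\la_{n-1}$.
\item[(F2)] If $\Gamma\subset I$ is finite, $n\ge0$ and $\rho(\Gamma)\le\la_n$, then
\[
\sum_{k>n}\ \sum_{i\in\Gamma\cap A_k}|e_i^*(x)|\,\|V_ke_i\|\lesssim\|x\|,\quad x\in X.
\]
\end{enumerate}
No flatness is asked of $U_n'$ and $V_n'$. Let $R_n=(U_n'-U_n)V_n$ and $W_n=U_n(V_n'-V_n)$, and define $\Psi=\{\psi_i,\psi_i^*\}_{i\in I}$ by
\[
\psi_i=e_i+R_ne_i,\qquad \psi_i^*=e_i^*+e_i^*W_n,\qquad i\in A_n,
\]
and $\psi_i=e_i$, $\psi_i^*=e_i^*$ for $i\notin B_\infty$. Operators associated with $\Psi$ carry a superscript.

\begin{theorem}\label{Thgen}
Under these assumptions $\Psi$ is a system, $\|\sum_{i\in A}\psi_i\|\approx\rho(A)$ for all finite $A\subset I$, and
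\begin{equation}\label{block}
S^\Psi_{A_n}=K_n+Q_n'.
\end{equation}
Suppose further that one of the following holds:
\begin{enumerate}
\item[(a)] $\|T_tx\|\lesssim\|x\|$ on $X$, and the operators $D_n$ and $S_{I\cap[1,j]}$ are uniformly bounded;
\item[(b)] $I=B_\infty$, the operators $S_{B_n}+D_n$ are uniformly bounded, and $\|S_F\|\lesssim1$ for all $F\subset A_n$ and for all finite $F\subset I\setminus B_n$ with $\rho(F)\le\la_n$.
\end{enumerate}
Then $\Psi$ is a quasi-greedy basis of the closed span of the subspaces $K_n(X)$ and $U_n'(H_n)$ and the vectors $e_i$, $i\in I\setminus B_\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: algebra.} By (A1), $K_mK_n=\delta_{mn}K_n$, $K_mU_n=0$ and $V_nK_m=0$. For $i\in A_n$ we have $\psi_i=(K_n+U_n'V_n)e_i$ and $\psi_i^*=e_i^*(K_n+U_nV_n')$. By (A2),
\[
(K_m+U_mV_m')(K_n+U_n'V_n)=\delta_{mn}S_{A_n}.
\]
Together with the last part of (A2), this gives biorthogonality. Multiplying the two factors in the opposite order, with $m=n$, gives \eqref{block}. So the $\psi_i$, $i\in A_n$, span $K_n(X)+U_n'(H_n)$. Note also that
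\begin{equation}\label{SF}
S_F^\Psi=(\Id+R_n)S_F(\Id+W_n),\quad F\subset A_n.
\end{equation}

\emph{Step 2: the large coefficients.} Let $\|x\|\le1$ and $t>0$, and let $n\ge0$ be the least integer with $t\la_{n+1}>1$. By (F1),
\begin{equation}\label{head}
\sum_{1\le k\le n}t\,\rho(A_k)\lesssim\sum_{1\le k\le n}2^{k-n}\le2.
\end{equation}
Put $\Gamma=\La_{t/2}(x)$. For $d\ge1$ we have $t\la_{n+d}>2^{d-1}$. Hence, by \eqref{T} and (F1), we can fix $d$, independent of $x$ and $t$, so that
\begin{equation}\label{d}
\rho(\Gamma)\le\la_{n+d}\qquad\text{and}\qquad\sup_i|e_i^*(W_kx)|\le t/2\quad\text{for }k>n+d.
\end{equation}
Let $z=x+\sum_{n<k\le n+d}W_kx$, so that $\|z\|\lesssim1$. Write
\[
c_i=\psi_i^*(x),\quad \La=\{i:|c_i|>t\},\quad\La'=\La_t(z),\quad\Theta=B_\infty\setminus B_{n+d}.
\]
Outside $B_n\cup\Theta$ we have $c_i=e_i^*(z)$. On $B_n\cup\Theta$ we have $e_i^*(z)=e_i^*(x)$, and on $\Theta$ we have $|c_i-e_i^*(x)|\le t/2$. Thus $\La\subset B_n\cup\La'\cup\Gamma$. So $\La$ is finite, and \eqref{T} and \eqref{head} give
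\begin{equation}\label{TPsi}
t\,\rho(\La)\lesssim1.
\end{equation}

\emph{Step 3: constant coefficients.} Let $A\ne\emptyset$ be finite and $s=\|\sum_{A}\psi_i\|$. Applying \eqref{TPsi} to $x=s^{-1}\sum_A\psi_i$ and $t=1/(2s)$ gives $\rho(A)\lesssim s$. For the converse, write $v=\sum_Ae_i$, so that $\sum_A\psi_i=v+\sum_kR_kv$. Let $m\ge0$ be the least integer with $\rho(A)\le\la_m$. The terms with $k<m$, if any, contribute at most a multiple of $\sum_{k<m}\rho(A_k)\lesssim\la_{m-1}<\rho(A)$. The term $k=m$ is $O(\|v\|)$, and so is the sum over $k>m$, by (F2). Hence $s\lesssim\rho(A)$.

\emph{Step 4: thresholding.} Assume (a) or (b), and keep the notation of Step 2. We claim that
\begin{equation}\label{main}
\|T_t^\Psi x-D_nx-T_tz\|\lesssim1.
\end{equation}
We compare the sums $T_t^\Psi x$ and $T_tz$ on three sets of indices.

First consider $B_n$. For $k\le n$, the vector
\[
\sum_{i\in A_k\setminus\La}c_i\psi_i=(\Id+R_k)\sum_{i\in A_k\setminus\La}c_ie_i
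\]
has norm $O(t\rho(A_k))$, and so has $S_{A_k\setminus\La'}z$. By \eqref{head} and \eqref{block},
\begin{equation}\label{head2}
S^\Psi_{\La\cap B_n}x=(S_{B_n}+D_n)x+O(1),\qquad S_{\La'\cap B_n}z=S_{B_n}x+O(1).
\end{equation}

Outside $B_n\cup\Theta$ the two sums have the same coefficients, so they differ by $\sum_{n<k\le n+d}R_kT_tz$. Each of these $d$ terms is $O(1)$. This is clear under (a), and under (b) it follows from $R_kT_tz=R_kS_{\La'\cap A_k}z$.

On $\Theta$ both $\La$ and $\La'$ lie in $\Gamma$, and the two sums differ by
\[
\sum_{i\in\Gamma\cap\Theta}b_ie_i+\sum_{k>n+d}\ \sum_{i\in\La\cap A_k}c_iR_ke_i,
\qquad b_i=c_i\mathbf 1_\La(i)-e_i^*(x)\mathbf 1_{\La'}(i).
\]
From $|c_i-e_i^*(x)|\le t/2$ we get $|b_i|\le3t/2$ and $|c_i|\le2|e_i^*(x)|$ on $\Gamma\cap\Theta$. So the first sum is $O(1)$ by \eqref{T}, and the second is $O(1)$ by (F2) and \eqref{d}. This proves \eqref{main}.

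Under (a), \eqref{main} gives $\|T_t^\Psi x\|\lesssim1$ at once. Under (b), we use \eqref{head2} to write
\[
D_nx+T_tz=(S_{B_n}+D_n)x+\sum_{n<k\le n+d}S_{\La'\cap A_k}z+S_{\La'\cap\Theta}z+O(1).
\]
All these terms are bounded, since $\rho(\La'\cap\Theta)\le\la_{n+d}$.

\emph{Step 5: partial sums.} Let $P=I\cap[1,j]$, let $n$ be the largest integer with $B_n\subset P$, and let $F=P\cap A_{n+1}$. Under (b), $S_P^\Psi=S_{B_n}+D_n+S_F^\Psi$ is uniformly bounded by \eqref{SF}. Under (a), note that $R_{n+1}S_F=R_{n+1}S_P$ and $S_FW_{n+1}=S_PW_{n+1}$. So
\[
S_P^\Psi=S_P+D_n+R_{n+1}S_P+(\Id+R_{n+1})S_PW_{n+1}
\]
is uniformly bounded too. Hence $\Psi$ is a basis of its closed span.
\end{proof}

\subsection{Choice of a subsequence}

Given a non-decreasing function $\nu:\N\to\N$, call a finite set $A$ \emph{remote} if it is empty or $\min A\ge\nu(|A|)$. Subsets of remote sets are remote. We shall work with infinite sets $M_0\subset I$ such that
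\begin{equation}\label{H1}
\rho(A)\to\infty\quad\text{as }|A|\to\infty,\ A\subset M_0.
\end{equation}
If $X$ has cotype $q<\infty$ then $\rho(A)\gtrsim|A|^{1/q}$, so \eqref{H1} is automatic.

We need two classical facts. First, a spreading model of a semi-normalized weakly null sequence is unconditional, hence subsymmetric \cite{BL}. Second, for a subsymmetric basis, the projections which average the coefficients over successive finite sets are uniformly bounded \cite[Proposition 3.a.4]{LT1}. Spreading models were used in \cite{DKK} to find almost-greedy basic \emph{sequences}. Here we must also control the functionals on the whole space.

\begin{lemma}\label{Lsub}
Suppose that a system satisfies \eqref{H1} and that, for some $\nu$,
\begin{equation}\label{H2}
t\,\rho(A)\lesssim\|x\|\quad\text{for all remote }A\subset M_0\cap\La_t(x).
\end{equation}
After enlarging $\nu$, there are an infinite set $M\subset M_0$, a constant $c>0$ and a non-decreasing, subadditive, unbounded function $\vp:\N\to(0,\infty)$ such that, with $\vp^*(N)=N/\vp(N)$,
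\begin{enumerate}
\item[(i)] $\rho(A)\approx\vp(|A|)$ and $\rho^*(A)\lesssim\vp^*(|A|)$ for non-empty remote $A\subset M$;
\item[(ii)] for every non-empty finite $A\subset M$, the largest $\lceil|A|/2\rceil$ elements of $A$ form a remote set, and $\rho(A)\ge c\,\vp(|A|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Ramsey's theorem and diagonalization, choose $M$ so that the limits
\[
|a|=\lim\Big\|\sum_{j=1}^Na_je_{i_j}\Big\|,\qquad |a|_*=\lim\Big\|\sum_{j=1}^Na_je^*_{i_j}\Big\|
\]
exist for all $N$ and $a\in\R^N$, as $i_1<\ldots<i_N$ tend to infinity in $M$. By biorthogonality they are norms. For fixed $N$ the convergence is uniform on bounded sets. So we can enlarge $\nu$ until, on remote subsets of $M$, each norm is within a factor $2$ of its limit.

Let $\vp(N)=\sup\{|a|:a\in[-1,1]^N\}$. This function is non-decreasing and subadditive, it satisfies the first estimate in (i), and it is unbounded by \eqref{H1}. Thinning $M$ so that its $j$-th element is at least $\nu(j)$, we obtain (ii).

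Let $A\subset M$ be remote, with $|A|=N$. By \eqref{H2}, the $j$-th largest of the numbers $|e_i^*(x)|$, $i\in A$, is $O(\|x\|/\vp(j))$. Thus $\rho^*(A)\lesssim\sum_{j\le N}1/\vp(j)=o(N)$, which implies that $\{e_i^*\}_{i\in M}$ is weakly null. Therefore $|\cdot|_*$ is subsymmetric. Let $\sigma(N)$ be the norm $|\cdot|_*$ of $(1,\ldots,1)\in\R^N$. Unconditionality and averaging give
\[
\rho^*(A)\lesssim\sigma(N),\qquad\Big|\sum_{j\le N}a_j\Big|\lesssim\frac N{\sigma(N)}\,|a|_*.
\]
By the second inequality and Helly's lemma, there is $x\in X$ with $e_i^*(x)=1$ for all $i\in A$ and $\|x\|\lesssim N/\sigma(N)$. Now \eqref{H2} gives $\vp(N)\lesssim N/\sigma(N)$, and hence $\rho^*(A)\lesssim\vp^*(N)$.
\end{proof}

Observe that subadditivity gives $\vp^*(L)\le2\vp^*(N)$ for $L\le N$.

\begin{lemma}\label{Lflat}
In the setting of Lemma \ref{Lsub}, let $1=N_0<N_1<\ldots$ satisfy $\vp(N_n)\ge2\vp(N_{n-1})$, and let $A_1<A_2<\ldots$ be remote subsets of $M$ with $|A_n|=N_n$. Put $\la_n=\frac c2\vp(N_n)$. Then every finite $F\subset B_\infty\setminus B_n$ with $\rho(F)\le\la_n$ is remote. Moreover, {\rm(F1)} and {\rm(F2)} hold whenever
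\begin{equation}\label{flat}
\sup_i\|e_i^*U_n\|\lesssim\frac1{\vp(N_{n-1})},\qquad\sup_i\|V_ne_i\|\lesssim\frac1{\vp^*(N_{n-1})}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Lsub}(ii), such a set $F$ has $|F|<N_n$. Its elements are at least $\min A_{n+1}\ge\nu(N_{n+1})$, so it is remote. Condition (F1) is clear. With $F=\Gamma\cap(B_\infty\setminus B_n)$, the sum in (F2) is at most a multiple of $\rho^*(F)\|x\|/\vp^*(N_n)\lesssim\|x\|$.
\end{proof}

\subsection{Almost-greedy bases with small $k_N$}

\begin{theorem}\label{Thex}
Let $\{e_j\}$ be a basis of $X$, and let $M_0\subset\N$ be an infinite set satisfying \eqref{H1}. Suppose that, for some $\nu$,
\begin{equation}\label{H3}
\sup\{\|S_A\|: A\subset M_0\text{ remote}\}<\infty.
\end{equation}
Then, for every sequence $1\le\omega_N\nearrow\infty$, the space $X$ has an almost-greedy basis with $k_N\lesssim\omega_N$.
\end{theorem}

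\begin{proof}
By \eqref{H3} and convexity, $\|\sum_{i\in A}m_ie_i^*(x)e_i\|\lesssim\|x\|$ when $|m_i|\le1$ and $A\subset M_0$ is remote. This gives \eqref{H2}, so Lemma \ref{Lsub} applies. It also shows that the norm $|\cdot|$ in the proof of that lemma is unconditional, hence subsymmetric.

Fix any numbers $N_n$ as in Lemma \ref{Lflat}. Choose sets $A_n\subset M$ with $|A_n|=N_n$ by induction, so that $A_1$ is remote, $\min A_1\ge2$, and
\[
\min A_{l+1}>1+\max A_l,\qquad\min A_{l+1}\ge\nu\big(N_1+\ldots+N_{2\max A_l}\big).
\]
Then $\max A_l>l$, and
\begin{equation}\label{ahead}
A_{l+1}\cup\ldots\cup A_{2\max A_l}\quad\text{is remote for every }l\ge1.
\end{equation}

Let $I=B_\infty$. We check \eqref{T} for the system $\{e_i,e_i^*\}_{i\in I}$. If $A\subset I$ and $N_{n-1}\le|A|<N_n$, then $A\setminus B_{n-1}$ is remote and $\rho(B_{n-1})\lesssim\vp(N_{n-1})$. So $\rho(A)\approx\vp(|A|)$ for all non-empty finite $A\subset I$. If in addition $A\subset\La_t(x)$, then \eqref{H2}, applied to the upper half of $A$, gives $t\vp(|A|)\lesssim\|x\|$. As $\vp$ is unbounded, \eqref{T} follows.

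Take $H_n=\R$, so that $U_n,U_n'$ are vectors and $V_n,V_n'$ are functionals. Let
\[
U_n=\frac1{\vp(N_n)}\sum_{i\in A_n}e_i,\qquad V_n=\frac1{\vp^*(N_n)}\sum_{i\in A_n}e_i^*.
\]
These are uniformly bounded and satisfy (A1) and \eqref{flat}. Let $j_1<j_2<\ldots$ enumerate $\N\setminus I$, put $y_k=e_{j_k}$ and $y_k^*=e_{j_k}^*$, and define
\begin{equation}\label{shift}
(U_{2k-1}',V_{2k-1}')=(y_k,y_k^*),\qquad(U_{2k}',V_{2k}')=(U_k,V_k).
\end{equation}
Then (A2) holds, and the span of $\Psi$ contains every $e_j$, $j\in\N$.

We verify condition (b) of Theorem \ref{Thgen}. The sets $F$ appearing there are remote, by Lemma \ref{Lflat}, so \eqref{H3} applies to them. Next,
\begin{equation}\label{debt}
S_{B_{2k}}+D_{2k}=\Big(S_{B_{2k}}+\sum_{l\le k}y_l^*\otimes y_l\Big)-\sum_{k<l\le2k}Q_l.
\end{equation}
The set $A=A_{k+1}\cup\ldots\cup A_{2k}$ is remote by \eqref{ahead}. The last sum in \eqref{debt} is $S_A$ followed by an averaging projection, so it is uniformly bounded.

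The gaps between the sets $A_l$ ensure that $j_k<\min A_k$. Hence the operator in parentheses equals $S_{[1,j_k]}+S_{B_{2k}\setminus[1,j_k]}$. Let $l$ be the first index with $\max A_l>j_k$. Since $k\le j_k<\max A_l$, we have
\[
B_{2k}\setminus[1,j_k]\subset A_l\cup\big(A_{l+1}\cup\ldots\cup A_{2\max A_l}\big),
\]
a union of two remote sets. So the operators \eqref{debt} are uniformly bounded. Those of odd index differ from them by a single term $K_n+Q_n'$, and (b) follows. Thus $\Psi$ is an almost-greedy basis of $X$, with fundamental function $\vp$.

It remains to estimate $k_N$. Let $F\subset I$ with $|F|\le N_n$, $n\ge1$, and let $\|x\|\le1$. The set $F'=F\setminus B_n$ is remote. With $v=\sum_{i\in F'}\psi_i^*(x)e_i$ we have
\[
S_F^\Psi x=\sum_{k\le n}S^\Psi_{F\cap A_k}x+v+\sum_{k>n}R_kv.
\]
The first sum is $O(n)$, by \eqref{SF}. On $F'$ we have $|\psi_i^*(x)-e_i^*(x)|\lesssim1/\vp(N_n)$, so
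\[
\|v\|\lesssim\|S_{F'}x\|+\frac{\rho(F')}{\vp(N_n)}\lesssim1,\qquad
\sum_{k>n}\|R_kv\|\lesssim\frac{\rho^*(F')}{\vp^*(N_n)}\,\|v\|\lesssim1.
\]
Hence $k_{N_n}(\Psi)\lesssim n$. If the $N_n$ were chosen so large that $\omega_{N_{n-1}}\ge n$ for all $n$, this gives $k_N(\Psi)\lesssim\omega_N$.
\end{proof}

\subsection{End of the proof of Theorem \ref{Th1}}

Part (i) is Theorem \ref{Thex} with $M_0=\N$. In (ii), the necessity follows from the upper bound of \cite{AAGHR} quoted in the introduction.

Assume that $X$ is not superreflexive. Let $\{e_j\}$ be its unconditional basis, and take $M$ from Lemma \ref{Lsub}. Split $M$ into two infinite sets $M'$ and $M''$. Since $X$ embeds into $[e_j:j\notin M']\oplus[e_j:j\notin M'']$, one of these summands is not superreflexive. Replacing $M$ by $M'$ or $M''$, we may assume that $[e_j:j\notin M]$ is not superreflexive.

Splitting a remote set into $b$ equal parts and using cotype $q$, we get $\vp(bN)\gtrsim b^{1/q}\vp(N)$. So we may run the previous proof with $N_n=b^n$, for a fixed large integer $b$. The space $Y=[e_j:j\notin I]$ is not superreflexive. By Proposition \ref{Papp} in the Appendix, it has a basis $\{y_k\}$ such that for every $m$ there is $F\subset[1,m]$ with $\|\sum_{k\in F}y_k^*\otimes y_k\|\gtrsim m$.

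Extend the $y_k^*$ by zero on $[e_i:i\in I]$, and use this basis in \eqref{shift}. Now both terms in the parentheses of \eqref{debt} are uniformly bounded, and we again obtain an almost-greedy basis $\Psi$ of $X$. The set $G=\bigcup_{k\in F}A_{2k-1}$ has at most $b^{2m}$ elements, and by \eqref{block}
\[
S_G^\Psi x=\sum_{k\in F}y_k^*(x)y_k,\quad x\in Y.
\]
Hence $k_{b^{2m}}(\Psi)\gtrsim m$, so $k_N(\Psi)\gtrsim\log N$. The reverse bound holds for all quasi-greedy bases. \qed

\subsection{Further results}

Theorem \ref{Thex} also applies to spaces without unconditional bases. A basis is \emph{asymptotic $\ell^p$} if any $n$ successive normalized blocks supported in $[n,\infty)$ are uniformly equivalent to the canonical basis of $\ell^p_n$.

\begin{corollary}
The conclusion of Theorem \ref{Thex} holds in each of these cases:
\begin{enumerate}
\item[(i)] $X$ has an asymptotic $\ell^p$ basis, $1\le p<\infty$;
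\item[(ii)] $X$ is reflexive, has a basis, and contains some system of weakly null vectors which satisfies \eqref{H1} and \eqref{H3}.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Condition \eqref{H1} is clear. Take $\nu(N)=2N$. If $A$ is remote, then $S_{[\min A,\max A]}x$ splits into fewer than $2|A|$ successive blocks, among which are the terms of $S_Ax$. This gives \eqref{H3}.

(ii) By the proof of Lemma \ref{Lsub}, the functionals of the system are weakly null along a subsequence. The basis is shrinking. So a further subsequence is a summable perturbation of a system whose $k$-th vector and $k$-th functional are supported in an interval $J_k$, with $J_1<J_2<\ldots$. This perturbation changes $\rho(A)$ and $\|S_A\|$ by bounded amounts. By Lemma \ref{Lzip}, the new system is part of a basis of $X$.
\end{proof}

Case (i) includes the hereditarily indecomposable space of Argyros and Deliyanni \cite{AD}, which contains no unconditional basic sequence.

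\section{Proof of Theorem \ref{Th2}}\label{S3}

In this section $\{e_i\}$ is a quasi-greedy basis of a space $Z$, satisfying \eqref{H1} with $M_0=\N$. Since \eqref{T} implies \eqref{H2}, we can fix $M$ and $\vp$ as in Lemma \ref{Lsub}.

We no longer have \eqref{H3}, so we cannot bound the sum of many projections $Q_l$, as we did in \eqref{debt}. Instead, we keep all the displaced vectors in a single block and move them together at each step. This calls for spaces $H_n$ of growing dimension.

\subsection{Flat copies of $\ell^p_d$}

The trichotomy below is in the spirit of Tzafriri's theorem for unconditional bases \cite{Tz}. Its last case corresponds to the regularity properties of $\vp$ introduced in \cite{DKKT}.

\begin{lemma}\label{Llp}
There is $p\in\{1,2,\infty\}$ with the following property. Given integers $1\le d_n\le n$, there exist $N_n$ and $A_n$ as in Lemma \ref{Lflat}, and uniformly bounded operators $U_n:\ell^p_{d_n}\to Z$ and $V_n:Z\to\ell^p_{d_n}$ which satisfy {\rm(A1)} and \eqref{flat}. If $Z$ has non-trivial type, one can take $p=2$ and $\log N_n\lesssim n\log(n+1)$.
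\end{lemma}

\begin{proof}
\emph{Case 1: for every $d$ there are arbitrarily large $L$ with $\vp(dL)\le2\vp(L)$.} At step $n$ take such an $L$ for $d=d_n$, with $\vp(L)\ge2\vp(N_{n-1})$. Let $N_n=dL$, choose a remote set $A_n\subset M$ of this size beyond $A_{n-1}$, and split it into sets $E_1,\ldots,E_d$ of size $L$. Define
\[
U_nh=\frac1{\vp(L)}\sum_{j\le d}h_j\sum_{i\in E_j}e_i,\qquad
V_nx=\Big(\frac1{\vp^*(L)}\sum_{i\in E_j}e_i^*(x)\Big)_{j\le d}.
\]
Conditions (A1) and \eqref{flat} are immediate. By Lemma \ref{Lsub}(i), $\|V_nx\|_\infty\lesssim\|x\|$ and $\|U_nh\|\le\rho(A_n)\|h\|_\infty/\vp(L)\lesssim\|h\|_\infty$. So $p=\infty$ works.

\emph{Case 2: the same condition holds for $\vp^*$.} Use the same formulas. Now $\|U_nh\|\lesssim\|h\|_1$ and $\|V_nx\|_1\le\rho^*(A_n)\|x\|/\vp^*(L)\lesssim\|x\|$, so $p=1$ works.

In these two cases $Z$ contains the spaces $\ell^\infty_d$ or $\ell^1_d$ uniformly, so its type is trivial.

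\emph{Case 3: neither condition holds.} Then there are $d',d''$ with $\vp(d'L)>2\vp(L)$ and $\vp^*(d''L)>2\vp^*(L)$ for all large $L$. By iteration, there is $\e\in(0,1)$ such that
\begin{equation}\label{reg}
\frac{\vp(L)}{\vp(N)}+\frac{\vp^*(L)}{\vp^*(N)}\lesssim\Big(\frac LN\Big)^\e,\qquad1\le L\le N.
\end{equation}
Let $N_n/N_{n-1}$ be a power of $2$ between $(Cn)^{1/\e}$ and $2(Cn)^{1/\e}$. If $C$ is large, then
\begin{equation}\label{gap}
\vp(N_n)\ge2n\,\vp(N_{n-1}),\qquad\vp^*(N_n)\ge2n\,\vp^*(N_{n-1}).
\end{equation}
Also $\log N_n\lesssim n\log(n+1)$, and $2^n$ divides $N_n$. Choose successive remote sets $A_n\subset M$ of size $N_n$. On $A_n$, with the uniform probability, take independent symmetric signs $r_1,\ldots,r_{d_n}$. Write $g_h=\sum_jh_jr_j$, and define
\[
U_nh=\frac1{\vp(N_n)}\sum_{i\in A_n}g_h(i)e_i,\qquad
\langle V_nx,h\rangle=\frac1{\vp^*(N_n)}\sum_{i\in A_n}g_h(i)e_i^*(x).
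\]
Orthogonality of the $r_j$ gives (A1). For $p=2$ and $i\in A_n$ we have $\|e_i^*U_n\|=\sqrt{d_n}/\vp(N_n)$ and $\|V_ne_i\|=\sqrt{d_n}/\vp^*(N_n)$. So \eqref{flat} follows from \eqref{gap}.

Let $\|h\|_2=1$. By Khintchine's inequality with exponent $2/\e$, the set $E_s=\{i:2^s<|g_h(i)|\le2^{s+1}\}$ has $O(2^{-2s/\e}N_n)$ elements. By \eqref{reg}, $\rho(E_s)\lesssim2^{-2s}\vp(N_n)$. Therefore
\[
\vp(N_n)\|U_nh\|\le\rho(A_n)+\sum_{s\ge0}2^{s+1}\rho(E_s)\lesssim\vp(N_n).
\]
The same computation with $\rho^*$ and $\vp^*$ bounds the adjoint of $V_n$.
\end{proof}

Below we identify $\ell^p_j$ with $\ell^p_{j-1}\oplus\R$. Note that (A1) gives $V_mU_n=\delta_{mn}\Id$.

\subsection{Quasi-greedy bases with large $k_N$}

Fix $0<\beta<1$. For $p\in\{1,2,\infty\}$ and $m\ge2$, the space $\ell^p_{m-1}$ has a basis $\{b_j,b_j^*\}_{1\le j<m}$ whose vectors, functionals and partial sum projections are bounded independently of $m$, and for which
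\begin{equation}\label{cond}
\Big\|\sum_{j\in F}b_j^*\otimes b_j\Big\|\gtrsim m^\beta\quad\text{for some }F\subset[1,m).
\end{equation}
For $p=1$ take the difference basis, and for $p=\infty$ the summing basis. For $p=2$ take initial segments of the basis of a Hilbert space given in \cite[Proposition 3.10]{GW}. (A complex basis $\{x_n\}$ yields the real basis $x_1,ix_1,x_2,ix_2,\ldots$, with the same growth.)

\begin{proposition}\label{Pcond}
The space $Z$ has a quasi-greedy basis $\Psi$ with $\|\sum_A\psi_i\|\approx\|\sum_Ae_i\|$ for all finite $A$, and
\[
k_{N_1+\ldots+N_{2m-1}}(\Psi)\gtrsim m^\beta,\quad m=2,4,8,\ldots,
\]
where the $N_n$ come from Lemma \ref{Llp}, for a suitable choice of $d_n$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Llp} with $d_1=1$ and, for each $m=2,4,8,\ldots$,
\[
d_m=m-1,\qquad d_{m+j}=j\quad(1\le j<m).
\]
Let $(U_1',V_1')=(U_1,V_1)$. For each such $m$, put $y_j=U_mb_j$ and $y_j^*=b_j^*V_m$. Define $(U_m',V_m')=(U_{2m-1},V_{2m-1})$ and, for $1\le j<m$,
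\[
U_{m+j}'(h,s)=U_{m+j-1}h+sy_j,\qquad V_{m+j}'x=\big(V_{m+j-1}x,\,y_j^*(x)\big).
\]
For $j=1$ the terms involving $U_m$ and $V_m$ are omitted.

Condition (A2) follows from (A1) and the biorthogonality of $\{b_j,b_j^*\}$. The ranges of the $U_n'$, $m\le n<2m$, have the same span as those of the $U_n$, and
\[
\sum_{m\le n<2m}Q_n'=\sum_{m\le n<2m}Q_n.
\]
Thus $D_{m-1}=0$, $D_m=Q_{2m-1}-Q_m$, and by telescoping
\[
D_{m+j}=Q_{2m-1}-Q_m-Q_{m+j}+\sum_{l\le j}y_l^*\otimes y_l,\quad1\le j<m.
\]
These operators are uniformly bounded. By Theorem \ref{Thgen}(a), $\Psi$ is a quasi-greedy basis of $Z$, with $\|\sum_A\psi_i\|\approx\rho(A)$.

Finally, take $F$ as in \eqref{cond} and $G=\bigcup_{j\in F}A_{m+j}\subset B_{2m-1}$. By \eqref{block},
\[
V_mS_G^\Psi U_m=\sum_{j\in F}b_j^*\otimes b_j,
\]
and hence $\|S_G^\Psi\|\gtrsim m^\beta$.
\end{proof}

\subsection{End of the proof of Theorem \ref{Th2}}

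Assume (a). The fundamental function of the given basis is unbounded, since otherwise the basis would be equivalent to the canonical basis of $c_0$. So \eqref{H1} holds with $M_0=\N$, and Proposition \ref{Pcond} gives (b).

To prove (c), let $\{y_n,y_n^*\}$ be a basis of $Y$. Work in $X=Y\oplus Z$, extending all functionals and the operators $V_n$ by zero on the other summand. Apply Lemma \ref{Llp} with $d_n=n$, and set
\[
U_n'(h,s)=U_{n-1}h+sy_n,\qquad V_n'x=\big(V_{n-1}x,\,y_n^*(x)\big),
\]
omitting $U_0$ and $V_0$. Then (A2) holds, the span of $\Psi$ contains all the $e_i$ and all the $y_n$, and
\[
D_n=\sum_{k\le n}y_k^*\otimes y_k-Q_n
\]
is uniformly bounded. By Theorem \ref{Thgen}(a), $\Psi$ is an almost-greedy basis of $Y\oplus Z$ with the fundamental function of $\{e_i\}$.

For the converses we use \cite[\S8]{DKK}. There it is shown that every quasi-greedy basis of $c_0$ is equivalent to the canonical one, and that no other $\mathcal L_\infty$-space has a quasi-greedy basis. So if $Z\simeq c_0$, then (b) fails, and (c) fails for $Y=C[0,1]$. \qed

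\section{Proof of Theorem \ref{Th3}}\label{S4}

\subsection{Spaces of non-trivial type}

Such spaces have finite cotype, so \eqref{H1} holds. We may assume $\alpha>0$. Apply Proposition \ref{Pcond} with $\alpha<\beta<1$. By Lemma \ref{Llp},
\[
\log(N_1+\ldots+N_{2m-1})\le Cm\log m.
\]
For large $N$, let $m$ be the largest power of $2$ with $Cm\log m\le\log N$. Then
\[
k_N(\Psi)\gtrsim m^\beta\gtrsim\Big(\frac{\log N}{\log\log N}\Big)^\beta\gtrsim(\log N)^\alpha.
\]
Since $\|\sum_A\psi_i\|\approx\|\sum_Ae_i\|$, the basis $\Psi$ is almost-greedy if $\{e_i\}$ is. This proves (i).

\subsection{Spaces not containing $c_0$}

We may assume that the given basis $\{e_i\}$ is unconditional, and after renorming that it is normalized and $1$-unconditional.

Suppose first that it is not shrinking. Then there are a bounded block sequence $\{v_k\}$ and $f\in X^*$ with $f(v_k)=1$. The $v_k$ span $\ell^1$, and the restrictions of $f$ to their supports define a projection onto this span. So $X\simeq X\oplus\ell^1$, and it suffices to interlace $\{e_i\}$ with a conditional quasi-greedy basis of $\ell^1$, given by \cite{DM} or Theorem \ref{Th2}.

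Otherwise $X$ is reflexive, by James' theorem \cite[\S1.c]{LT1}. Condition \eqref{H1} may now fail for every $M_0$, and we find flat functionals in a different way.

\begin{lemma}\label{Lf}
Given $R,\e>0$ and $j\in\N$, there is a finite linear combination $f$ of the $e_i^*$, $i>j$, such that $\|f\|=1$ and $\sum_{i\in\Gamma}|f(e_i)|\le\e$ whenever $\rho(\Gamma)\le R$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the family of finite sets $\Gamma$ with $\rho(\Gamma)\le R$. It is closed under taking subsets. It is also closed in $\{0,1\}^\N$, since an infinite limit set would span a copy of $c_0$. So $\mathcal K$ is a countable compact space. For finitely supported $f$, the function $\hat f(\Gamma)=\sum_{i\in\Gamma}f(e_i)$ is continuous on $\mathcal K$, and
\[
\frac12\sup_{\Gamma\in\mathcal K}\sum_{i\in\Gamma}|f(e_i)|\le\|\hat f\|_\infty\le R\|f\|.
\]
If the lemma failed, the reflexive space $[e_i^*:i>j]$ would embed into $C(\mathcal K)$. But every infinite dimensional closed subspace of $C(\mathcal K)$ contains $c_0$ \cite{PSe}.
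\end{proof}

Take $H_n=\R$ and $\la_0=1$. At step $n$, let $V_n$ be given by Lemma \ref{Lf} with $R=\la_{n-1}$ and $\e=2^{-n}$, and with support $A_n>A_{n-1}$. Choose $v$ supported in $A_n$ with $\|v\|=V_n(v)=1$. The set $\Gamma=\La_{1/\la_{n-1}}(v)$ has $\rho(\Gamma)\le\la_{n-1}$, so $|V_n(S_\Gamma v)|\le1/2$. Put
\[
U_n=\frac{v-S_\Gamma v}{V_n(v-S_\Gamma v)},\qquad\la_n=\max\{2\la_{n-1},\rho(A_n)\}.
\]
Then $\|U_n\|\le2$, and (A1) and (F1) hold. So does (F2), since the sum there is at most $\sum_{k>n}2^{-k}\|x\|$.

We first apply Theorem \ref{Thgen}(a) with
\begin{align*}
U_{2k-1}'&=U_{2k-1}-U_{2k},&V_{2k-1}'&=\tfrac12(V_{2k-1}-V_{2k}),\\
U_{2k}'&=U_{2k-1}+U_{2k},&V_{2k}'&=\tfrac12(V_{2k-1}+V_{2k}).
\end{align*}
Here $D_{2k}=0$, so we obtain a quasi-greedy basis $\Psi$ of $X$. If it is conditional, we are done. Assume that it is unconditional. For $G=A_2\cup A_4\cup\ldots\cup A_{2m}$, \eqref{block} gives
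\[
S_GS_G^\Psi S_G=S_G-\frac12\sum_{k\le m}Q_{2k}.
\]
So the sums $\sum_{k\le m}Q_{2k}$ are uniformly bounded, and they converge pointwise to a projection $P$ onto $Y=[U_{2k}:k\ge1]$.

By \cite{PS}, $Y$ has a conditional basis $\{y_k\}$. Extend its functionals $y_k^*$ to $X$ by composing with $P$. Apply Theorem \ref{Thgen}(a) again, using only the sets $A_{2k}$ and the numbers $\la_{2k}$, and exchanging $(U_{2k},V_{2k})$ for $(y_k,y_k^*)$. Conditions (A1), (F1) and (F2) are inherited. Condition (A2) holds because $K_{2m}P=PK_{2m}=0$, and because $Pe_i=0$ and $e_i^*P=0$ for $i\notin\bigcup_kA_{2k}$. The operators $\sum_{k\le n}(y_k^*\otimes y_k-Q_{2k})$ are uniformly bounded.

We thus obtain a second quasi-greedy basis of $X$. By \eqref{block}, its coordinate projection on $\bigcup_{k\in F}A_{2k}$ acts on $Y$ as $\sum_{k\in F}y_k^*\otimes y_k$. So this basis is conditional, which proves (ii). \qed

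\section{Appendix}

Here we prove the two facts about Schauder bases used in \S\ref{S2}. The first is a form of a lemma of Zippin \cite{Z}.

\begin{lemma}\label{Lzip}
Let $\{f_j\}$ be a basis of $X$, and let $J_1<J_2<\ldots$ be finite intervals. Let $\{v_k,v_k^*\}$ be a system with $v_k\in[f_j:j\in J_k]$ and $v_k^*\in[f_j^*:j\in J_k]$. Then $\{v_k\}$ is a subsequence of a basis of $X$ in which $v_k^*$ is the coordinate functional of $v_k$.
\end{lemma}

\begin{proof}
Any two hyperplanes of a finite dimensional normed space are isomorphic, with an absolute constant. So $\ker v_k^*\cap[f_j:j\in J_k]$ has a basis uniformly equivalent to $\{f_j:j\in J_k,\ j<\max J_k\}$. Put this basis, followed by $v_k$, in the place of $\{f_j\}_{j\in J_k}$.
\end{proof}

\begin{proposition}\label{Papp}
Let $Y$ be a non-superreflexive space of finite cotype with an unconditional basis. Then $Y$ has a basis $\{y_k\}$ with
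\[
\max_{F\subset[1,m]}\Big\|\sum_{k\in F}y_k^*\otimes y_k\Big\|\gtrsim m,\quad m\ge1.
\]
\end{proposition}

\begin{proof}
We may assume that the basis is $1$-unconditional. A Banach lattice of finite cotype which is not superreflexive contains, for each $d$, normalized disjoint vectors $v_1,\ldots,v_d$ which are $2$-equivalent to the canonical basis of $\ell^1_d$ \cite[\S1.f]{LT2}. In $Y$ we can find them finitely supported and in any tail. Take $g\in Y^*$ with $\|g\|\le2$ and $g(v_j)=1$, and let $v_j^*$ be the restriction of $g$ to the support of $v_j$. Then $\sum_j|v_j^*(x)|\le2\|x\|$.

Choose such families for all $d$, with disjoint supports, permute the basis, and apply Lemma \ref{Lzip}. We get a basis $\{f_j\}$ of $Y$ with the following property. Arbitrarily far out there are sets $G$ of any given size such that $\{f_j\}_{j\in G}$ is $2$-equivalent to the canonical basis of $\ell^1_{|G|}$, and $\|S_F\|\le2$ for all $F\subset G$. Select such sets $G_1<G_2<\ldots$ with
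\[
|G_{r+1}|\ge\max G_r,\qquad\min G_{r+1}>2\max G_r.
\]
Let $u_1,u_2,\ldots$ list the $f_j$ with $j\in\bigcup_rG_r$, and let $w_1,w_2,\ldots$ list the others, both in their original order.

Suppose that $u_k$ comes from $G_r$, $r\ge3$, and that $w_k=f_l$. Then $\max G_{r-2}<k\le\max G_r$, so $\max G_{r-2}<l<\min G_{r+1}$. Hence the set of indices of $u_1,w_1,\ldots,u_k,w_k$ differs from $[1,l]$ only inside $G_{r-1}\cup G_r$. It follows that $u_1,w_1,u_2,w_2,\ldots$ is a basis of $Y$.

Now replace $u_k$ by $u_k-u_{k-1}$ whenever both come from the same $G_r$, and call the resulting sequence $\{y_k\}$. Each partial sum projection changes only on one of the uniformly complemented spaces $[f_j:j\in G_r]$. The difference basis of $\ell^1_d$ is monotone, so $\{y_k\}$ is still a basis.

Among $u_1,\ldots,u_k$ there are $s\ge k/3$ vectors which form an initial segment of a single $G_r$. The $s$ corresponding new vectors add up to a unit vector, while the sum of every second one has norm at least $(s-1)/2$. All of them lie among $y_1,\ldots,y_{2k}$, and the estimate follows.
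\end{proof}

\begin{thebibliography}{99}

\bibitem{AA1} \textsc{F. Albiac, J.L. Ansorena}, \emph{Building highly conditional quasi-greedy bases in classical Banach spaces}, arXiv:1712.04004.

\bibitem{AA2} \textsc{F. Albiac, J.L. Ansorena}, \emph{The structure of greedy-type bases in Tsirelson's space and its convexifications}, arXiv:2211.11090.

\bibitem{AADK} \textsc{F. Albiac, J.L. Ansorena, S.J. Dilworth, D. Kutzarova}, \emph{Building highly conditional almost greedy and quasi-greedy bases in Banach spaces}, J. Funct. Anal. \textbf{276} (2019), 1893--1924; arXiv:1803.08351.

\bibitem{AAGHR} \textsc{F. Albiac, J.L. Ansorena, G. Garrig\'os, E. Hern\'andez, M. Raja}, \emph{Conditionality constants of quasi-greedy bases in super-reflexive Banach spaces}, Studia Math. \textbf{227} (2015), 133--140.

\bibitem{AAW} \textsc{F. Albiac, J.L. Ansorena, P. Wojtaszczyk}, \emph{Conditional quasi-greedy bases in non-superreflexive Banach spaces}, Constr. Approx. \textbf{49} (2019), 103--122.

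\bibitem{AD} \textsc{S.A. Argyros, I. Deliyanni}, \emph{Examples of asymptotic $\ell_1$ Banach spaces}, Trans. Amer. Math. Soc. \textbf{349} (1997), 973--995.

\bibitem{BL} \textsc{B. Beauzamy, J.-T. Laprest\'e}, \emph{Mod\`eles \'etal\'es des espaces de Banach}, Hermann, Paris, 1984.

\bibitem{DKK} \textsc{S.J. Dilworth, N.J. Kalton, D. Kutzarova}, \emph{On the existence of almost greedy bases in Banach spaces}, Studia Math. \textbf{159} (2003), 67--101.

\bibitem{DKKT} \textsc{S.J. Dilworth, N.J. Kalton, D. Kutzarova, V.N. Temlyakov}, \emph{The thresholding greedy algorithm, greedy bases, and duality}, Constr. Approx. \textbf{19} (2003), 575--597.

\bibitem{DM} \textsc{S.J. Dilworth, D. Mitra}, \emph{A conditional quasi-greedy basis of $\ell_1$}, Studia Math. \textbf{144} (2001), 95--100.

\bibitem{EW} \textsc{I.S. Edelstein, P. Wojtaszczyk}, \emph{On projections and unconditional bases in direct sums of Banach spaces}, Studia Math. \textbf{56} (1976), 263--276.

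\bibitem{GHO} \textsc{G. Garrig\'os, E. Hern\'andez, T. Oikhberg}, \emph{Lebesgue-type inequalities for quasi-greedy bases}, Constr. Approx. \textbf{38} (2013), 447--470.

\bibitem{GW} \textsc{G. Garrig\'os, P. Wojtaszczyk}, \emph{Conditional quasi-greedy bases in Hilbert and Banach spaces}, Indiana Univ. Math. J. \textbf{63} (2014), 1017--1036; arXiv:1301.4844.

\bibitem{KT} \textsc{S.V. Konyagin, V.N. Temlyakov}, \emph{A remark on greedy approximation in Banach spaces}, East J. Approx. \textbf{5} (1999), 365--379.

\bibitem{LT1} \textsc{J. Lindenstrauss, L. Tzafriri}, \emph{Classical Banach spaces I}, Springer, 1977.

\bibitem{LT2} \textsc{J. Lindenstrauss, L. Tzafriri}, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{PSe} \textsc{A. Pe\l czy\'nski, Z. Semadeni}, \emph{Spaces of continuous functions (III)}, Studia Math. \textbf{18} (1959), 211--222.

\bibitem{PS} \textsc{A. Pe\l czy\'nski, I. Singer}, \emph{On non-equivalent bases and conditional bases in Banach spaces}, Studia Math. \textbf{25} (1964), 5--25.

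\bibitem{Tz} \textsc{L. Tzafriri}, \emph{On Banach spaces with unconditional bases}, Israel J. Math. \textbf{17} (1974), 84--93.

\bibitem{Wo} \textsc{P. Wojtaszczyk}, \emph{Greedy algorithm for general biorthogonal systems}, J. Approx. Theory \textbf{107} (2000), 293--314.

\bibitem{Z} \textsc{M. Zippin}, \emph{A remark on bases and reflexivity in Banach spaces}, Israel J. Math. \textbf{6} (1968), 74--79.

\end{thebibliography}

\end{document}
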